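\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\df}{\mathfrak{d}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
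\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\title[The reduced Whitehead group at height three]{The Reduced Whitehead Group\\ and its Vanishing at Chromatic Height Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suslin conjectured that $\SK_1(A)=0$ for every central simple algebra $A$ over a field of cohomological dimension at most three. We prove the $p$-primary part of this conjecture, for every prime $p$ and arbitrary index, over those fields of characteristic zero over which every smooth projective variety with non-zero third Morava genus has a point of degree prime to $p$. It follows that over any field of characteristic zero, a $p$-primary class in $\SK_1$ dies over the function field of a variety with non-zero third Morava genus. The proof computes the genera of linear sections of the fibres of the commutator map, by means of the determinant pairing on a formal group of height three. The conjecture for general fields remains open.
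\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{reduced Whitehead group}
\[
\SK_1(A)=\ker\left(\Nrd\colon K_1(A)\longrightarrow F^{\times}\right)
\]
of a central simple algebra $A$ over a field $F$. If $D$ is the division algebra in the Brauer class of $A$, this is the group of elements of $D$ of reduced norm one, taken modulo products of commutators. A conjecture of Suslin predicts that it vanishes when $F$ has cohomological dimension at most three.

We do not prove the whole conjecture. We prove it, with no bound on the index or the period, for a class of fields of cohomological dimension at most three which is defined in terms of cobordism. The statement is Theorem \ref{intro:closed}. Its consequence for arbitrary fields is Theorem \ref{intro:genus}, and \S\ref{sub:limits} describes what is left open.

All base fields have characteristic zero. We fix a prime $p$. Since $\SK_1$ respects the primary decomposition of a division algebra \cite[\S 23]{Draxl}, we only consider algebras whose index is a power of $p$.

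\subsection{The origins}

Wang \cite{Wang} showed that $\SK_1(A)=0$ if the index of $A$ is square-free or $F$ is a number field. Platonov \cite{Platonov} found the first non-zero examples, over fields such as $\Qb_\ell((s))((t))$, which has cohomological dimension four. In cohomological dimension at most two the group vanishes, by a theorem of Yanchevski\u{\i} \cite{Yanchevskii} combined with the surjectivity of reduced norms over such fields. One dimension is left.

\begin{conjecture}[Suslin \cite{Suslin}; see also \cite{ABGV}]
If $F$ has cohomological dimension at most $3$, then $\SK_1(A)=0$ for every central simple $F$-algebra $A$.
\end{conjecture}

Rost proved this for biquaternion algebras by embedding $\SK_1(A)$ into $H^4(F,\Zb/2)$, see \cite{Merkurjev95}. Merkurjev \cite{Merkurjev99} extended it to all algebras of degree $4$. There are also results for fields with a special valuation-theoretic or arithmetic structure, for example Bhaskhar's \cite{Bhaskhar} for certain algebras of prime period over function fields of $p$-adic curves. Our argument needs neither a small index nor a valuation.\footnote{A second conjecture of Suslin says that $\SK_1(A)$ becomes non-zero over some field extension unless the index is square-free. It was recently proved by Baek--Merkurjev \cite{BM}, and plays no role here.}

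\subsection{Fields which are small for cobordism}

Let $\varphi(Z)\in\Fb_p$ denote the \emph{third Morava genus} of a smooth projective variety $Z$. It is the combination of Chern numbers attached to the Honda formal group of height three, and we recall it in \S\ref{sub:genus}. Rost's norm varieties for symbols of length four have $\varphi\neq0$. This links the genus to cohomological dimension three.

\begin{definition}\label{def:closed}
A projective $F$-scheme $X$ is \emph{$\varphi$-isotropic} if there is a morphism $Z\to X$ from a smooth projective $F$-variety with $\varphi(Z)\neq0$. The field $F$ is \emph{$\varphi$-closed} if every $\varphi$-isotropic scheme over $F$ has a closed point of degree prime to $p$.
\end{definition}

The first notion is isotropy for Morava $K$-theory in the sense of Vishik \cite{Vishik}. The principle that Morava $K$-theory of height $h$ goes with Galois cohomology of degree $h+1$ is developed by Sechin--Semenov \cite{SS}. At height one the genus can be taken to be $\chi(Z,\mathcal{O}_Z)$ modulo $p$, and the analogue of the second notion holds for $\Cb((t))$ by Esnault--Levine--Wittenberg \cite{ELW}.

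\begin{theorem}\label{intro:closed}
Let $F$ be a $\varphi$-closed field. Then $\cd_pF\leq3$, and $\SK_1(A)=0$ for every central simple $F$-algebra $A$ of $p$-power index.
\end{theorem}

See Proposition \ref{prop:cd} and Theorem \ref{thm:closed}. Every field embeds into a $\varphi$-closed one in a controlled way. This leads to two statements with no hypothesis on the field.

\begin{theorem}\label{intro:genus}
Let $F$ be any field of characteristic zero, let $A$ be a central simple $F$-algebra of $p$-power index, and let $\xi\in\SK_1(A)$. There is a connected smooth projective $F$-variety $Z$ with $\varphi(Z)\neq0$ such that $\xi$ vanishes over $F(Z)$.
\end{theorem}

\begin{corollary}\label{intro:extension}
Every field $F$ of characteristic zero has an extension $E$ with the following properties.
\begin{enumerate}
\item We have $\cd_pE\leq3$, and $\SK_1(A)=0$ for all central simple $E$-algebras of $p$-power index.
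\item A projective $F$-scheme of dimension less than $p^3-1$ without closed points of degree prime to $p$ has no such points over $E$.
\item Every non-zero symbol in $K^M_m(F)/p$ with $m\leq3$ remains non-zero over $E$.
\end{enumerate}
\end{corollary}

Both are proved in \S\ref{sub:arbitrary}.

\begin{example}
Take $F=\Cb(s,t,u)$. The symbols $\{s,t\}$ and $\{s,t,u\}$ are non-zero modulo $p$ over $E$. Hence $\cd_pE=3$, and the symbol algebra $(s,t)_{p^k}$ is a division algebra over $E$ for every $k$. Thus $\SK_1$ has been killed without lowering the index of these algebras and without passing to cohomological dimension two.
\end{example}

\subsection{Our approach through commutators}

Let $D$ be a division algebra of degree $n=p^k$ and let $\xi\in D$ have reduced norm one. We want to solve
\begin{equation}\label{eq:commutator}
[y_1,z_1]\cdots[y_g,z_g]=\xi
\end{equation}
over an extension of degree prime to $p$. The unknowns matter only up to scalars, so they range over the projective space $\Pb(D)$. Over such an extension $D$ has no zero divisors. We may therefore compactify the variety of solutions without creating spurious ones.\medskip

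\textbf{Idea 1:} Cut the compactified variety by hyperplanes and take the genus $\varphi$. The resulting \emph{commutator numbers} do not depend on $D$, so they can be computed for complex matrices.\medskip

We carry this out in \S\ref{sec:geometry}. Solving equations by a cohomological computation on a group goes back to Gerstenhaber--Rothaus \cite{GR}. Closest to us is the work of Klyachko--Thom \cite{KT}, who studied the commutator map on $\mathrm{PU}(p)$ in cohomology modulo $p$.

The clock and shift matrices generate a central extension of $H=(\Zb/n)^2$. Localization at the fixed points of $H$ turns each commutator number into a finite sum, governed by the commutator pairing of this extension. As in the character theory of Hopkins--Kuhn--Ravenel \cite{HKR}, we evaluate the sum by embedding $H$ into the $n$-torsion $\Lambda\cong(\Zb/n)^3$ of the formal group. The terms have large denominators, and we have to show that one of the sums is a unit.\medskip

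\textbf{Idea 2:} Write the commutator pairing on $H$ as a determinant on $\Lambda$ whose third argument runs over $\Lambda/H$, and take a residue in that argument.\medskip

The determinant is given by a power series with integral coefficients, by theorems of Hedayatzadeh \cite{Hedayatzadeh} and Hopkins--Lurie \cite{HL}. We study its reduction in \S\ref{sec:formal} and bring the two ideas together in \S\ref{sec:comparison}. The height three is used at this point: two arguments of the determinant come from the commutator and exactly one is left for the residue.

\subsection{What remains open}\label{sub:limits}

A field of cohomological dimension at most three need not be $\varphi$-closed. For $p=2$ a smooth quadric of dimension $7$ has $\varphi\neq0$, and Merkurjev \cite{Merkurjev91} constructed fields of cohomological dimension two over which such a quadric is anisotropic. In particular we make no claim about function fields of complex threefolds.

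Theorem \ref{intro:genus} does exclude one route to a counterexample. Following \cite{Merkurjev91} and Colliot-Th\'el\`ene--Madore \cite{CTM}, one could lower the cohomological dimension by a tower of norm varieties and try to keep $\xi$ alive with a degree formula. For this it would suffice to find a scheme which is not $\varphi$-isotropic but acquires a point whenever $\xi$ dies. By Theorem \ref{intro:genus} and Lemma \ref{lem:descent} there is no such scheme. At height four there is one, at least for $p=2$ (Remark \ref{rmk:four}).

\section{Cobordism}

\subsection{Background on the Morava genus}\label{sub:genus}

Put $d=p^3-1$. Let $\Phi$ be the formal group law with logarithm
\[
\ell(X)=\sum_{i\geq0}p^{-i}X^{p^{3i}}.
\]
It has coefficients in $\Zb_{(p)}$ and satisfies $[p](X)\equiv X^{p^3}$ modulo $p$, see \cite{Hazewinkel}. If $\omega^d=1$, then $X\mapsto\omega X$ is an automorphism of $\Phi$.

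Let $\Lb$ be the Lazard ring, let $\widetilde{\varphi}\colon\Lb\to\Zb_{(p)}$ classify $\Phi$, and let $\varphi\colon\Lb\to\Fb_p$ be its reduction. A smooth projective variety $Z$ has a class in $\Lb$. In terms of the Chern roots $t_i$ of its tangent bundle,
\begin{equation}\label{eq:genus}
\widetilde{\varphi}(Z)=\deg\prod_i\frac{t_i}{\ell^{-1}(t_i)}.
\end{equation}
Varieties need not be connected. By \eqref{eq:genus}, the genus is additive in disjoint unions, invariant under field extensions, and locally constant in smooth projective families. If $F'/F$ is finite, then regarding an $F'$-variety as an $F$-variety multiplies its genus by $[F':F]$. In particular $\varphi(\Spec F')=[F':F]$.

\begin{lemma}\label{lem:low}
If $0<\dim Z<d$, then $\varphi(Z)=0$ for $Z$ connected. If $Z$ has pure dimension $d$, then $\widetilde{\varphi}(Z)=s_d(Z)/p$, where $s_d(Z)=\deg\sum_it_i^d$.
\end{lemma}

\begin{proof}
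We have $t/\ell^{-1}(t)=1+t^d/p+(\text{higher terms})$.
\end{proof}

\subsection{Axiomatic review}

We use the following facts on the algebraic cobordism $\Omega$ of Levine--Morel \cite{LM}. Part (2) is their generalized degree formula \cite[Theorem 4.4.7]{LM}.

\begin{proposition}\label{prop:LM}
Let $X$ be a projective $F$-scheme.
\begin{enumerate}
\item The group $\Omega_*(X)$ is generated by the classes $[Y\to X]$ with $Y$ smooth and projective, and $\Omega_*(\Spec F)=\Lb$. On smooth varieties $\Omega$ is a ring-valued oriented cohomology theory, and $\Omega^m(X)=0$ for $m>\dim X$.
\item As an $\Lb$-module, $\Omega_*(X)$ is generated by the classes of resolutions of integral closed subschemes of $X$. If $X$ is smooth and connected and $\alpha\in\Omega_*(X)$ restricts to $\alpha_0\in\Lb$ at the generic point, then $\alpha-\alpha_0$ is an $\Lb$-linear combination of such classes of positive codimension.
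\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:small}
A $\varphi$-isotropic scheme of dimension less than $d$ has a closed point of degree prime to $p$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:LM} (2), a resolution of some integral closed subscheme has $\varphi\neq0$. By Lemma \ref{lem:low} this subscheme is a closed point.
\end{proof}

The next lemma is a standard consequence of the degree formula. We include the argument.

\begin{lemma}\label{lem:descent}
Let $Z$ be a connected smooth projective $F$-variety with $\varphi(Z)\neq0$, and let $X$ be a projective $F$-scheme. If $X_{F(Z)}$ is $\varphi$-isotropic, then so is $X$.
\end{lemma}

\begin{proof}
Choose a connected smooth projective $V\to X_{F(Z)}$ with $\varphi(V)\neq0$. Spreading out and resolving singularities gives a smooth projective $F$-variety $\mathcal{V}$ with a morphism to $X\times Z$, such that $\pi\colon\mathcal{V}\to Z$ has generic fibre $V$.

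Consider $\alpha=\pi_*(1)$ in the ring $\Omega^*(Z)\otimes_{\Lb,\varphi}\Fb_p$. By Proposition \ref{prop:LM}, the difference $\alpha-\varphi(V)$ is nilpotent. Hence $\alpha$ is a unit. By the projection formula, the push-forward of $\pi^*(\alpha^{-1})$ to $Z$ is $1$, and so its push-forward to $\Spec F$ is $\varphi(Z)\neq0$. Therefore one of the generators $[Y\to\mathcal{V}]$ has $\varphi(Y)\neq0$, and $Y$ maps to $X$.
\end{proof}

\subsection{Closed fields}

The following construction is a tower in the style of Merkurjev \cite{Merkurjev91}.

\begin{proposition}\label{prop:closure}
Every field $F$ has a $\varphi$-closed extension $E$ such that a projective $F$-scheme $X$ is $\varphi$-isotropic whenever $X_E$ is.
\end{proposition}

\begin{proof}
Call an extension \emph{admissible} if it has the last property. A composite of two admissible extensions is admissible. So is the union of a chain of admissible extensions of $F$, since a morphism of projective schemes over the union is defined over a member of the chain.

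Let $Z$ be a smooth projective $F$-variety with $\varphi(Z)\neq0$, and let $F'/F$ be admissible. Some connected component $Z'$ of $Z_{F'}$ has $\varphi(Z')\neq0$. By Lemma \ref{lem:descent} the field $F'(Z')$ is admissible over $F$, and $Z$ has a point over it. By transfinite induction we obtain an admissible extension $F_1$ over which all such $Z$ have rational points. Repeat the construction to get $F_1\subset F_2\subset\cdots$, and let $E$ be the union. Every smooth projective $E$-variety with $\varphi\neq0$ is defined over some $F_i$, and therefore has an $E$-point.
\end{proof}

\begin{proposition}\label{prop:cd}
A $\varphi$-closed field $F$ satisfies $\cd_pF\leq3$.
\end{proposition}

\begin{proof}
Let $F'$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group. Let $Z$ be a smooth projective $F'$-variety with $\varphi(Z)\neq0$. It descends to a finite extension of $F$ of degree prime to $p$. Regarded over $F$, the descended variety still has $\varphi\neq0$, and so it has a closed point of degree prime to $p$. It follows that $Z(F')\neq\emptyset$.

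By Rost's theorem \cite{SJ}, a non-zero symbol in $K_4^M(F')/p$ is split by the function field of a smooth projective variety of dimension $d$ with $s_d\not\equiv0$ modulo $p^2$. Such a variety has no rational point, and it has $\varphi\neq0$ by Lemma \ref{lem:low}. Hence there is no non-zero symbol. The norm residue theorem \cite{Voevodsky} gives $H^4(F',\Zb/p)=0$, and thus $\cd_pF=\cd F'\leq3$.
\end{proof}

\section{The commutator numbers via geometry}\label{sec:geometry}

In this section we follow \textit{Idea 1}. From now on,
\[
n=p^k\quad\text{with }k\geq1,\qquad\text{and}\qquad g=n-1.
\]

\subsection{Compactifying the commutator map}

We first work over $\Qb$. Let $M_n$ be the algebra of $n\times n$ matrices. On the open subset $U=\PGL_n^{2g}$ of $\Pb(M_n)^{2g}$, the left-hand side of \eqref{eq:commutator} defines a morphism
\[
\mu\colon U\longrightarrow\SL_n.
\]
It is equivariant for the action of $\PGL_n$ by conjugation. Let $\overline{\SL}_n$ be the closure of $\SL_n$ in $\Pb(M_n\oplus\Qb)$. Take the closure of the graph of $\mu$ in $\Pb(M_n)^{2g}\times\overline{\SL}_n$, and apply functorial resolution of singularities \cite[Chapter 3]{Kollar}. We obtain a smooth projective $\PGL_n$-variety $\Mc$ with equivariant morphisms
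\[
\Pb(M_n)^{2g}\xleftarrow{\ r\ }\Mc\xrightarrow{\ f\ }\overline{\SL}_n,
\]
such that $r$ is an isomorphism over $U$ and $f=\mu\circ r$ on $r^{-1}(U)$. Let $L_j$ be the pull-back to $\Mc$ of $\mathcal{O}(1)$ from the $j$-th factor.

Let $I=(i_1,\dots,i_{2g})$ be a tuple of non-negative integers. A point $b$ of
\[
\mathcal{B}_I=\SL_n\times\prod_{j=1}^{2g}\left(\Pb(M_n)^{\vee}\right)^{i_j}
\]
consists of a matrix $y$ and of $i_j$ hyperplanes in the $j$-th factor, for each $j$. Let $Z_b\subset\Mc$ be the intersection of $f^{-1}(y)$ with the pull-backs of these hyperplanes. The $Z_b$ are the fibres of a projective morphism $\Zc_I\to\mathcal{B}_I$. Its source is an iterated projective bundle over the open subset $f^{-1}(\SL_n)$ of $\Mc$, and so it is smooth. Let $\mathcal{B}_I^{\circ}$ be the largest open subset over which the morphism is smooth. It is $\PGL_n$-stable, and it is dense by generic smoothness.

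\begin{definition}\label{def:numbers}
The \emph{commutator number} $N_I\in\Fb_p$ is the common value of $\varphi(Z_b)$ for $b\in\mathcal{B}_I^{\circ}$.
\end{definition}

\subsection{Twisting}

Let $D$ be a central division algebra of degree $n$ over $F$. Twisting by the corresponding $\PGL_n$-torsor gives a smooth projective $F$-variety $\Mc_D$ with morphisms $r_D$ and $f_D$. The twist of $\Pb(M_n)$ is the projective space $\Pb(D)$ of the vector space $D$. The twist of $\SL_n$ is the group $\SL_1(D)$ of elements of reduced norm one.

\begin{proposition}\label{prop:twist}
Suppose that $N_I\neq0$ for some $I$. If $F$ is $\varphi$-closed, then $\SK_1(D)=0$.
\end{proposition}

\begin{proof}
The twist of $\mathcal{B}_I^{\circ}$ is a dense open subset of the product of $\SL_1(D)$ with projective spaces. Let $O\subset\SL_1(D)$ be its image, which is open and dense. A point $y\in O(F)$ lifts to a rational point $b$ of this twist, because $F$ is infinite. The corresponding smooth projective variety $Z_b\subset f_D^{-1}(y)$ has genus $N_I\neq0$, as one sees over an algebraic closure. Hence it has a point over an extension $F'/F$ of degree prime to $p$.

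The image of this point under $r_D$ is represented by $2g$ non-zero elements of $D_{F'}$. This algebra is still a division algebra, so the elements are invertible. The point therefore lies over the twist of $U$, where $f_D$ is the commutator map. Thus $y$ is a product of $g$ commutators in $D_{F'}^{\times}$. By the transfer, its class in $\SK_1(D)$ is killed by $[F':F]$. It is also killed by $n$, since it dies over a maximal subfield. So this class is zero.

Finally, $\SL_1(D)(F)$ is Zariski dense, because $a\mapsto a^n/\Nrd(a)$ is a dominant map to $\SL_1(D)$ from an open subset of the affine space $D$. Given $\xi\in\SL_1(D)(F)$, we can therefore choose a rational point $y$ of $O\cap\xi^{-1}O$. Both $y$ and $\xi y$ have trivial class, and hence so does $\xi$.
\end{proof}

\subsection{The fixed point formula}

Let $W$ be the ring of Witt vectors of $\kappa=\overline{\Fb}_p$. Let $R$ be the ring of integers in a finite extension of $\Frac W$ which contains all $n$-torsion points of $\Phi$, and let $\mf$ be its maximal ideal. The torsion points form a group $\Lambda$. We fix a basis and put
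\[
\Lambda=(\Zb/n)^3,\qquad H=(\Zb/n)^2\times0\subset\Lambda.
\]
For $a\in\Lambda$ we write $x(a)\in\mf$ for its coordinate. We also put
\[
\df=\prod_{0\neq a\in H}x(a).
\]
For $a,b\in H$, let $a\wedge b\in\Zb/n$ be their determinant. For $w=(w_1,\dots,w_{2g})\in H^{2g}$, set
\[
\sigma(w)=\sum_{i=1}^gw_{2i-1}\wedge w_{2i},\qquad x(w)^I=\prod_{j=1}^{2g}x(w_j)^{i_j}.
\]

\begin{proposition}\label{prop:fixed}
The element
\[
S_I=\df^{\,1-2g}\sum_{w\in H^{2g},\ \sigma(w)=0}x(w)^I
\]
of $\Frac R$ belongs to $R$, and its class in $\kappa$ is $N_I$.
\end{proposition}

\begin{proof}
Put $\eta=e^{2\pi i/n}$, and let $u,v\in M_n(\Cb)$ be the clock and shift matrices, with $u^n=v^n=1$ and $uv=\eta vu$. The matrices $u_a=u^{a_1}v^{a_2}$, for $a\in H$, form a basis of $M_n(\Cb)$ and satisfy
\[
[u_a,u_b]=\eta^{a\wedge b}.
\]
They embed $H$ into $\PGL_n(\Cb)$. The group $H$ acts on $u_a$ by the character $\chi_a(h)=\eta^{h\wedge a}$, and $a\mapsto\chi_a$ identifies $H$ with its dual. As the $\chi_a$ are distinct, the fixed points of $H$ in $\Pb(M_n)$ are the points $[u_a]$. These lie in $\PGL_n$. Hence the fixed locus of $H$ in $\Mc(\Cb)$ is the finite set $H^{2g}$, and $f(w)=\eta^{\sigma(w)}$.

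We use Borel-equivariant complex cobordism $MU_H^*$, and two classical facts about it.
\begin{enumerate}
\item[(a)] The ring $MU^*(BH)$ is $MU^*[[s,t]]/([n](s),[n](t))$, where $s,t$ are the Euler classes of two generating characters \cite{Landweber}.
\item[(b)] For a compact complex $H$-manifold with finitely many fixed points $w$ and an equivariant class $z$, one has $\int z=\sum_wz|_w/\mathrm{eu}(T_w)$ after inverting the Euler classes of the non-trivial characters \cite{tomDieck}. Here $\mathrm{eu}(T_w)$ is the Euler class of the tangent space.
\end{enumerate}
By (a), there is a ring homomorphism $\rho\colon MU^*(BH)\to R$ which extends $\widetilde{\varphi}$ and sends the Euler class of $\chi_a$ to $x(a)$. Modulo $\mf$ it is restriction to a point followed by $\varphi$.

Let $\theta\in MU_H^{2n^2-2}(\Mc(\Cb))$ be the pull-back along $f$ of the Thom class of the fixed point $1\in\SL_n(\Cb)$. Put $z=\theta\prod_jc_1(L_j)^{i_j}$. Since $\SL_n(\Cb)$ is connected, the non-equivariant class underlying $\theta$ does not change if we replace $1$ by any other point of $\SL_n(\Cb)$. For $b\in\mathcal{B}_I^{\circ}(\Cb)$ the equations of $Z_b$ are transverse, because $b$ is a regular value of $\Zc_I\to\mathcal{B}_I$. So the class underlying $z$ is $[Z_b\to\Mc]$. It follows that $\rho(\int z)\in R$ reduces to $N_I$.

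It remains to apply (b). Both the tangent space of $\Pb(M_n)$ at $[u_a]$ and the tangent space of $\SL_n$ at $1$ are the sum of all non-trivial characters of $H$. Thus $\rho(\mathrm{eu}(T_w))=\df^{2g}$, while $\rho(\theta|_w)$ is $\df$ if $\sigma(w)=0$ and is zero otherwise. The fibre of $L_j$ at $w$ is $\chi_{-w_j}$. Since $\sigma(-w)=\sigma(w)$, we obtain $\rho(\int z)=S_I$.
\end{proof}

\section{The commutator pairing via formal groups}\label{sec:formal}

We now turn to \textit{Idea 2}. Tensor products in this section and the next are taken over $R$, and a bar denotes reduction modulo $\mf$.

\subsection{Residues}

Let $\Psi$ be a formal group law over $R$, and let $C\subset\mf$ be a finite subgroup for $\Psi$. Put
\[
h(X)=\prod_{c\in C}(X-c),\qquad B_C=R[[X]]/(h),\qquad\df_C=\prod_{0\neq c\in C}c.
\]
The ring $B_C$ is free over $R$ with basis $1,X,\dots,X^{|C|-1}$, and $\overline{B}_C=\kappa[X]/(X^{|C|})$. After inverting $p$ it becomes the ring of all functions from $C$ to $\Frac R$. In particular, elements of $B_C$, and of tensor products of such rings, are determined by their values. Define
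\[
\lambda_C(b)=\df_C^{-1}\sum_{c\in C}b(c).
\]
The following lemma is the usual duality for a finite flat group scheme, written in a coordinate.

\begin{lemma}\label{lem:residue}
The form $\lambda_C$ maps $B_C$ to $R$, and the pairing $(b,b')\mapsto\lambda_C(bb')$ on $B_C$ is perfect.
\end{lemma}

\begin{proof}
Write $X-Y=(X-_{\Psi}Y)\,\gamma(X,Y)$ with $\gamma$ a unit of $R[[X,Y]]$. For $c\in C$ we get
\[
h'(c)=\df_C\,\beta(c),\qquad\text{where}\qquad\beta(X)=\gamma(X,X)^{-1}\prod_{c'\in C}\gamma(X,c')\in R[[X]]^{\times}.
\]
Hence $\lambda_C(b)=\sum_c(\beta b)(c)/h'(c)$. By Lagrange interpolation this sum of residues is the coefficient of $X^{|C|-1}$ in $\beta b\in B_C$. The pairing defined by that coefficient is perfect, because its matrix in the monomial basis is anti-triangular with ones on the anti-diagonal. Multiplication by the unit $\beta$ preserves perfectness.
\end{proof}

We apply this notation to $H$ and $\Lambda$, regarded as subsets of $\mf$ through $x$. Thus $\df_H=\df$.

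\subsection{The determinant pairing}

Write $\Phi[n]=\Spec W[[X]]/([n](X))$. Its base change to $R$ is $\Spec B_\Lambda$. We need one result on exterior powers of $p$-divisible groups of dimension one.

\begin{theorem}[Hedayatzadeh, Hopkins--Lurie]\label{thm:det}
There is an alternating trilinear morphism of $W$-schemes
\[
e\colon\Phi[n]\times\Phi[n]\times\Phi[n]\longrightarrow\mu_n
\]
which has order exactly $n$ on both the generic and the special fibre.
\end{theorem}

For a $p$-divisible group of height $h$ and dimension $1$, the alternating $m$-linear maps from its $p^k$-torsion to $\mathbb{G}_m$ form a truncated $p$-divisible group of level $k$, height $\binom{h}{m}$ and dimension $\binom{h-1}{m}$. This is \cite[Theorem 3.5.1]{HL}. For odd $p$ it is the Cartier dual of the existence theorem for exterior powers in \cite{Hedayatzadeh}. For $h=m=3$ this group scheme is \'etale, and so over $W$ it is the constant group $\Zb/n$. Any generator is a morphism $e$ as in the theorem.

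We regard $e$ as an element of $B_\Lambda\otimes B_\Lambda\otimes B_\Lambda$, in the variables $X,Y,Z$. On points it is given by
\begin{equation}\label{eq:det}
e(a,b,c)=\zeta^{\det(a,b,c)}\qquad(a,b,c\in\Lambda),
\end{equation}
where $\zeta\in R$ is a primitive $n$-th root of unity.

\subsection{Passing to the quotient}

By Lubin's theorem \cite{Lubin}, the power series
\[
\psi(Z)=\prod_{a\in H}\left(Z+_{\Phi}x(a)\right)
\]
is a homomorphism with kernel $H$ from $\Phi$ to a formal group law $\Psi$ over $R$. Its reduction is $\overline{\psi}=Z^{n^2}$. From now on $C$ denotes the subgroup $\psi(\Lambda)\cong\Lambda/H$. We identify it with $\Zb/n$ through the third coordinate of $\Lambda$, and we write $T$ for the variable of $B_C$.

\begin{lemma}\label{lem:different}
We have $\df\,\df_C\in nR^{\times}$.
\end{lemma}

\begin{proof}
An element of $C$ is the product of the $x(a)$ over the corresponding coset of $H$. Hence $\df\,\df_C=\df_\Lambda$. By Weierstrass preparation, $[n](X)$ is a unit times $\prod_{a\in\Lambda}(X-x(a))$. Now compare the coefficients of $X$.
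\end{proof}

\begin{lemma}\label{lem:epsilon}
There is an element $\varepsilon=\sum_{j=0}^{n-1}\varepsilon_jT^j$ of $B_H\otimes B_H\otimes B_C$, with $\varepsilon_j\in B_H\otimes B_H$, such that
\[
\varepsilon(a,b,c)=\zeta^{(a\wedge b)c}\qquad(a,b\in H,\ c\in\Zb/n).
\]
Moreover,
\begin{equation}\label{eq:expansion}
\overline{e}\equiv\sum_{j=0}^{n-1}\overline{\varepsilon}_j(X,Y)\,Z^{jn^2}\pmod{X^{n^2},\,Y^{n^2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_H$ be the image of $e$ in $B_H\otimes B_H\otimes B_\Lambda$. By \eqref{eq:det}, its values depend on the third argument only through its class in $\Lambda/H$. By interpolation we can write $e_H=\sum_{j<n}\varepsilon_j\,\psi(Z)^j$ with $\varepsilon_j\in(B_H\otimes B_H)[1/p]$.

The elements $Z^i\psi(Z)^j$ with $0\leq i<n^2$ and $0\leq j<n$ reduce to the monomial basis of $\kappa[Z]/(Z^{n^3})$, and so they form an $R$-basis of $B_\Lambda$. Therefore each $\varepsilon_j$ lies in $B_H\otimes B_H$. Both formulas follow.
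\end{proof}

\subsection{The special fibre}

The next statement says that $\overline{\varepsilon}$ is non-degenerate to first order in $T$. For $n=p$ it reflects the fact that the leading term of $\overline{e}-1$ is a Moore determinant, which is familiar from the computation of Ravenel--Wilson \cite{RW}.

\begin{proposition}\label{prop:linear}
We have $\overline{\varepsilon}_1\neq0$.
\end{proposition}

\begin{proof}
The element $\overline{e}$ lies in $\kappa[X,Y,Z]/(X^{n^3},Y^{n^3},Z^{n^3})$ and has constant term $1$. By Theorem \ref{thm:det}, $\overline{e}^{\,n/p}\neq1$. Raising to the power $n/p$ is additive in characteristic $p$. So $\overline{e}$ contains a non-constant monomial all of whose exponents are less than $N=pn^2$.

Let $e'$ be the image of $\overline{e}$ modulo $(X^N,Y^N,Z^N)$. We have just seen that $e'\neq1$. Let $P$ be the non-zero homogeneous component of $e'-1$ of lowest degree. Since $\overline{\Phi}(X,X')^N$ lies in the ideal $(X^N,X'^N)$, trilinearity gives
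\[
e'(\overline{\Phi}(X,X'),Y,Z)=e'(X,Y,Z)\,e'(X',Y,Z)
\]
modulo the $N$-th powers of the variables. Comparing the terms of degree $\deg P$, we find
\[
P(X+X',Y,Z)=P(X,Y,Z)+P(X',Y,Z).
\]
All exponents here are less than $N$, so this is an identity of polynomials. The same holds in the other two variables. Hence $P$ is a linear combination of monomials
\[
X^{p^a}Y^{p^b}Z^{p^c}\qquad\text{with}\qquad0\leq a,b,c\leq2k.
\]
A transposition of the variables replaces $e'$ by its inverse, and therefore replaces $P$ by $-P$.

We claim that $a,b,c$ are distinct in every monomial of $P$. For odd $p$ this follows from the previous sentence. For $p=2$, let $\omega\in W$ be a primitive seventh root of unity. The automorphism $X\mapsto\omega X$ of $\Phi$ acts on $\Lambda$ with determinant $1$, because $(\Zb/n)^{\times}$ is a $2$-group. By \eqref{eq:det} we have $e(\omega X,\omega Y,\omega Z)=e(X,Y,Z)$. Thus $7$ divides $2^a+2^b+2^c$. If two of the exponents were equal, this number would be a sum of two powers of $2$. No sum of two elements of $\{1,2,4\}$ is divisible by $7$. This proves the claim.

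Permuting the variables, we see that $\overline{e}$ contains a monomial $X^{p^a}Y^{p^b}Z^{p^c}$ with $a<b<c\leq2k$. It survives modulo $(X^{n^2},Y^{n^2})$, and its exponent in $Z$ lies between $1$ and $n^2$. By \eqref{eq:expansion} this exponent is a multiple of $n^2$. So it equals $n^2$, and $\overline{\varepsilon}_1\neq0$.
\end{proof}

\section{Comparison of both descriptions}\label{sec:comparison}

The sum $S_I$ runs over the solutions of $\sigma(w)=0$. We now express the indicator function of this set as a residue of the determinant pairing.

\begin{theorem}\label{thm:nonzero}
For every power $n>1$ of $p$ there is a tuple $I$ with $N_I\neq0$.
\end{theorem}

\begin{proof}
For $1\leq i\leq g$, let $\varepsilon^{(i)}\in B_H^{\otimes2g}\otimes B_C$ be the element $\varepsilon$, placed in the factors $2i-1$ and $2i$ and in the factor $B_C$. By Lemma \ref{lem:residue} we may define
\[
\Delta=(\id\otimes\lambda_C)\left(\varepsilon^{(1)}\cdots\varepsilon^{(g)}\right)\in B_H^{\otimes2g}.
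\]
By Lemma \ref{lem:different} we have $n/\df_C=\nu\df$ with $\nu\in R^{\times}$. The values of $\Delta$ are
\[
\Delta(w)=\df_C^{-1}\sum_{c\in\Zb/n}\zeta^{\sigma(w)c}=
\begin{cases}
\nu\df&\text{if }\sigma(w)=0,\\
0&\text{otherwise.}
\end{cases}
\]
For the monomial $X^I\in B_H^{\otimes2g}$ this gives
\begin{equation}\label{eq:comparison}
\lambda_H^{\otimes2g}\left(\Delta\cdot X^I\right)=\nu S_I.
\end{equation}

We claim that $\overline{\Delta}\neq0$. Consider the linear map which sends a $\kappa$-linear form $\alpha$ on $\overline{B}_H\otimes\overline{B}_H$ to
\[
\tau_\alpha=(\alpha\otimes\id)(\overline{\varepsilon})\in\kappa[T]/(T^n).
\]
Evaluation at the origin is sent to $1$, since $\varepsilon(0,0,c)=1$ for all $c$. By Proposition \ref{prop:linear}, some $\tau_\alpha$ has a non-zero coefficient of $T$. After subtracting from $\alpha$ a multiple of evaluation at the origin, we may assume that $\tau_\alpha$ is $T$ times a unit. Since $g=n-1$, the element $\tau_\alpha^g$ spans the socle of $\kappa[T]/(T^n)$. By Lemma \ref{lem:residue}, the form $\overline{\lambda}_C$ does not vanish on a non-zero ideal. Hence
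\[
\alpha^{\otimes g}(\overline{\Delta})=\overline{\lambda}_C(\tau_\alpha^g)\neq0,
\]
which proves the claim.

By Lemma \ref{lem:residue} again, $\lambda_H^{\otimes2g}$ defines a perfect pairing on $B_H^{\otimes2g}$. As $\overline{\Delta}\neq0$ and the monomials span, the left-hand side of \eqref{eq:comparison} is a unit for some $I$. For this $I$, Proposition \ref{prop:fixed} gives $N_I\neq0$.
\end{proof}

\section{Vanishing}

\subsection{Closed fields}

\begin{theorem}\label{thm:closed}
Let $F$ be a $\varphi$-closed field and let $A$ be a central simple $F$-algebra of $p$-power index. Then $\SK_1(A)=0$.
\end{theorem}

\begin{proof}
By Morita invariance we may assume that $A$ is a division algebra, and we may assume that $A\neq F$. The assertion then follows from Theorem \ref{thm:nonzero} and Proposition \ref{prop:twist}.
\end{proof}

Together with Proposition \ref{prop:cd}, this proves Theorem \ref{intro:closed}.

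\subsection{Arbitrary fields}\label{sub:arbitrary}

Let $F$ be any field of characteristic zero, and let $E$ be the extension given by Proposition \ref{prop:closure}.

\begin{proof}[Proof of Theorem \ref{intro:genus}]
By Theorem \ref{thm:closed} the class $\xi$ dies over $E$, and hence over a finitely generated subextension. Write this subextension as $F(X)$, with $X$ connected, smooth and projective. Then $X$ has an $E$-point, so $X_E$ is $\varphi$-isotropic. By the choice of $E$, there is a morphism $Z\to X$ from a connected smooth projective $F$-variety with $\varphi(Z)\neq0$.

Put $K=F(Z)$. The smooth variety $X_K$ has a rational point. Completing at this point gives an $F$-embedding of $F(X)$ into $K((t_1))\cdots((t_m))$, where $m=\dim X$. Thus $\xi$ dies over this iterated Laurent series field.

It remains to note that $K_1(A_L)\to K_1(A_{L((t))})$ is injective for every extension $L/F$. Indeed, let
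\[
\partial\colon K_2(A_{L((t))})\longrightarrow K_1(A_L)
\]
be the boundary map in the localization sequence of $A\otimes_FL[[t]]$. Then $y\mapsto\partial(\{t\}\cdot y)$ is a left inverse, up to sign. Applying this $m$ times, we see that $\xi$ dies over $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:extension}]
Part (1) is Theorem \ref{intro:closed}. For (2), suppose that $X_E$ has a closed point of degree prime to $p$. Then $X_E$ is $\varphi$-isotropic, hence so is $X$, and Lemma \ref{lem:small} applies.

For (3), let $\alpha$ be a non-zero symbol of length $m$, with $1\leq m\leq3$. Over $F(\mu_p)$ there is a smooth projective variety $Y$ of dimension $p^{m-1}-1$ which has a point over an extension exactly when $\alpha$ dies there. For $m=1$ it is a Kummer extension, and for $m=2$ it is a Severi--Brauer variety. For $m=3$ it is a smooth compactification of a reduced norm hypersurface, by Merkurjev--Suslin \cite{MS}. Regard $Y$ as an $F$-scheme. By the transfer it has no closed point of degree prime to $p$. If $\alpha$ died over $E$, then $Y$ would have a point over $E(\mu_p)$. This contradicts (2).
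\end{proof}

\begin{rmk}\label{rmk:four}
In Theorem \ref{intro:genus} one cannot replace $\varphi$ by the genus of height four. Take $p=2$, $F=\Cb(t_1,\dots,t_4)$ and $A=(t_1,t_2)\otimes(t_3,t_4)$, with Albert form $q$. Rost's theorem \cite{Merkurjev95} identifies $\SK_1(A)$ with the kernel of
\[
H^4(F,\Zb/2)\longrightarrow H^4(F(q),\Zb/2),
\]
compatibly with field extensions. The form $q$ is a subform of the Pfister form $\langle\langle t_1,\dots,t_4\rangle\rangle$. Hence the symbol $\{t_1,\dots,t_4\}$ corresponds to an element $\xi\in\SK_1(A)$.

Let $Q$ be the quadric of a $9$-dimensional subform of this Pfister form. It has no closed point of odd degree, and it has a rational point over every field in which $\xi$ dies. Lemmas \ref{lem:small} and \ref{lem:descent} hold at height four with $d=15$, by the same proofs. Since $\dim Q=7$, they show that $\xi$ survives over the function field of every connected smooth projective variety whose genus of height four is non-zero.
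\end{rmk}

\end{document}
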